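\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lema}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem{prob}{Problem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\EC}{\overline{\mathbb{C}}}
\newcommand{\mc}{\mathcal}
\newcommand{\ol}{\overline}
\newcommand{\pa}{\partial}
\newcommand{\sm}{\setminus}
\newcommand{\tb}{\textbf}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\QS}{QS}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Rigidity of McMullen Julia sets]{Rigidity of McMullen Julia sets without postcritical finiteness}
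\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $n\ge3$ and suppose that the Julia set of $f_\lambda(z)=z^n+\lambda/z^n$ is connected. We prove that the quasiconformal homeomorphisms of the sphere preserving this set induce on it only its $4n$ obvious M\"obius symmetries. Two such Julia sets are equivalent exactly when, up to rotation, their parameters coincide or lie in one stable component. Nothing is assumed about the critical orbits, so Siegel, Cremer and infinitely renormalizable maps are included, as are Julia sets of positive area. For $n=2$ we obtain the same results for semi-hyperbolic maps. The postcritically finite case is due to Gao, Yang and Zeng.
\end{abstract}

\maketitle

\section{Introduction}

Two basic problems of quasiconformal geometry are to decide when two fractals are equivalent and to find all self-equivalences of a given one \cite{Bon06}. In this paper, a \tb{quasisymmetry} between compact subsets of $\EC$ is a homeomorphism that extends to an orientation-preserving quasisymmetric, or equivalently quasiconformal, homeomorphism of $\EC$. The quasisymmetries of a set $E$ onto itself form its \tb{quasisymmetry group} $\QS(E)$.

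Rigidity is known for Schottky sets of measure zero \cite{BKM} and for square carpets \cite{BM}. Bonk, Lyubich and Merenkov \cite{BLM} proved that quasisymmetries between Sierpi\'nski carpet Julia sets of postcritically finite (\tb{PCF}) maps are M\"obius. Qiu, Yang and Zeng \cite{QYZ} extended this to semi-hyperbolic carpets whose peripheral circles avoid the $\omega$-limit sets of the critical points. Recent work treats quasiregular and local maps of PCF carpets \cite{MS,Mer26} and round models of geometrically finite Julia sets \cite{LN}. On the other hand, the Basilica and certain gaskets are very flexible \cite{LM,LLMM,LMM}.

We consider the \tb{McMullen maps}
$$f_\lambda(z)=z^n+\lambda/z^n,\qquad \lambda\in\C^*,\quad n\ge2.$$
The Julia set $J_\lambda$ is preserved by the dihedral group $G_\lambda$ of order $4n$ generated by $z\mapsto e^{\pi i/n}z$ and $z\mapsto\lambda^{1/n}/z$. Our starting point is the following result of Gao, Yang and Zeng.

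\begin{thmA}[{\cite[Theorems 1.1 and 1.3, Corollary 1.2]{GYZ}}]
If $f_\lambda$ is PCF, then $\QS(J_\lambda)=G_\lambda$. The Julia sets of two PCF McMullen maps $f_\lambda$, $f_{\tilde\lambda}$ are quasisymmetrically equivalent if and only if the maps have the same exponent $n$ and $\tilde\lambda^{n-1}=\lambda^{n-1}$.
\end{thmA}

The rigidity theorems for Julia sets quoted above concern sets of zero area and uniform geometry. A general McMullen Julia set has neither property. The family contains copies of the Mandelbrot set, so it contains Julia sets of positive area by \cite{BC,AL}; see also \cite{FY}.

\subsection{Statement of main results}
A rational map is \tb{semi-hyperbolic} if its Julia set contains no parabolic cycle and no recurrent critical point. Call $f_\lambda$ \tb{admissible} if $J_\lambda$ is connected and either $n\ge3$, or $n=2$ and $f_\lambda$ is semi-hyperbolic. Every PCF McMullen map is admissible.

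\begin{thm}[Quasisymmetry group]\label{main1}
If $f_\lambda$ is admissible, then $\QS(J_\lambda)=G_\lambda$. In particular, this holds for every connected McMullen Julia set of exponent $n\ge3$.
\end{thm}

Connectedness cannot be dropped. The Cantor sets of circles in the family are quasiconformal images of round models \cite{HP}, so their groups are infinite.

A parameter is \tb{stable} if the Julia set moves holomorphically near it \cite{MSS}. The other parameters form the \tb{bifurcation locus}.

\begin{thm}[Quasisymmetric classification]\label{main2}
The Julia sets of admissible maps $f_\lambda$ and $f_{\tilde\lambda}$ are quasisymmetrically equivalent if and only if the maps have the same exponent $n$ and, for some $\zeta$ with $\zeta^{n-1}=1$, the parameters $\zeta\lambda$ and $\tilde\lambda$ are equal or lie in the same component of the stable set.
\end{thm}

If $a^{2n(n-1)}=1$, then $J_{a^{2n}\lambda}=aJ_\lambda$ \cite[\S2.2]{GYZ}. Hence Theorems \ref{main1} and \ref{main2} give the following.

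\begin{cor}
If $f_\lambda$ is admissible and $\lambda$ lies in the bifurcation locus, then every quasisymmetry from $J_\lambda$ onto the Julia set of an admissible map is M\"obius.
\end{cor}

Theorem \ref{main1} also shows that no admissible Julia set is equivalent to the limit set of a non-elementary Kleinian group. For arbitrary admissible parameters, every quasisymmetry comes from the dynamics.

\begin{thm}\label{main3}
Let $\xi:J_\lambda\to J_{\tilde\lambda}$ be a quasisymmetry, where both maps are admissible. Then they have the same exponent $n$. Moreover, there are $g\in G_\lambda$ and $a\in\C$ with $a^{2n(n-1)}=1$ such that $a^{-1}\xi\circ g$ conjugates $f_\lambda$ to $f_{a^{-2n}\tilde\lambda}$ on their Julia sets.
\end{thm}

\subsection{Outline of the proof and main techniques}
Hyperbolic parameters reduce to Theorem A, which we use for nothing else. For the other parameters we replace uniform geometry by a class of \emph{test functions}: Sobolev functions whose gradient vanishes almost everywhere on the Julia set, and whose oscillations on the Fatou domains are square summable. This energy is invariant under quasisymmetries. It descends from Schramm's transboundary extremal length \cite{Sch}, the carpet modulus of \cite{BM} and the carpet-harmonic functions of \cite{Nta}. When the area is positive, it is not evident that any useful test function exists. We construct one from the sectors that underlie the cut rays of \cite{Dev,QWY}.

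The sets on which all test functions are constant are called \emph{fibers}. If a fiber joins the Fatou domains of $0$ and $\infty$, we count such fibers, adapting the connecting number of \cite{GYZ}. If none does, we prove local rigidity along the boundary of the immediate basin of $\infty$. The passage from local rigidity to a dynamical relation by rescaling goes back to \cite{Lev,Mer14,BLM}, and weights are averaged over cyclic groups in \cite{BM}. In both cases a quasisymmetry turns out to have an extension that is conformal on the basin of $\infty$.

In positive area this does not yet make it M\"obius. We finish with an identity theorem for quasiregular maps that are holomorphic on the basin. Finally, $f_\lambda$ is a Galois covering, and this reduces the classification to Theorem \ref{main1}.

\subsection{Further problems}
Two questions remain open. The assumption $n\ge3$ enters only in Lemma \ref{lem:jordan} and Proposition \ref{prop:theta}. For $n=2$, the operator used in that proposition does not contract energy.

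\begin{prob}
Does Theorem \ref{main1} hold for all connected Julia sets of exponent $2$?
\end{prob}

In \cite{GYZ}, the quasisymmetry inequality is imposed only on the Julia set, and the extension is only required to be an orientation-preserving homeomorphism. A quasisymmetry in our sense is one in theirs. The converse holds for carpets bounded by uniform quasicircles \cite[Proposition 5.1]{Bon11}, but we do not prove it in general.

\begin{prob}
Do the two notions agree for all connected McMullen Julia sets?
\end{prob}

Section \ref{sec2} contains preliminaries, and Section \ref{sec3} introduces test functions and fibers. Sections \ref{sec4} and \ref{sec5} treat the two cases above. Section \ref{sec6} proves the identity theorem, and Section \ref{sec7} the main results.

\section{Symmetries and Fatou domains}\label{sec2}

This section fixes notation and collects some facts about Fatou domains. Let $f=f_\lambda$ be admissible, and write $J=J_\lambda$ and $G=G_\lambda$. Let $\Omega$ be the basin of $\infty$ and $K=\EC\sm\Omega$. Let $B$ and $T$ be the Fatou domains containing $\infty$ and $0$. They are distinct, and $f^{-1}(B)=B\cup T$. The \tb{generation} of a component $U$ of $\Omega$ is the least $k$ with $f^k(U)=B$.

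\subsection{Symmetries}
Put $r(z)=e^{\pi i/n}z$ and $\tau(z)=\lambda^{1/n}/z$, so that $f\circ r=-f$ and $f\circ\tau=f$. The sets $f^{-1}(w)$ are the orbits of the \tb{deck group} $\Gamma=\langle r^2,\tau\rangle$. The elements of $G\sm\langle r\rangle$ are involutions exchanging $B$ and $T$, which we call \tb{flips}. A flip in $\Gamma$ fixes two of the $2n$ \tb{free} critical points $\lambda^{1/2n}$. Any other flip fixes two zeros of $f$.

Let $\pm v=\pm2\sqrt\lambda$ be the free critical values and $P$ the closure of their orbits. These orbits agree up to sign, and the boundary of any Siegel disk lies in $P$. So exactly one of the following holds:
\begin{itemize}
\item $f$ is hyperbolic;
\item $f$ is \tb{parabolic}, that is, all free critical points are attracted to parabolic cycles;
\item all free critical points lie in $J$.
\end{itemize}
Siegel disks occur only in the last case, and there are no Herman rings.

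A simply connected domain invariant under a nontrivial element of $G$ contains a fixed point of that element. A continuum in $\C^*$ invariant under a nontrivial rotation separates $0$ from $\infty$ \cite[Lemma 2.1]{GYZ}. We also note:
\begin{equation}\label{eq:link}
\begin{gathered}
\text{if $s\ne t$ in $\R/\Z$, then for some $k\ge0$ the pair $\{n^ks,n^kt\}$}\\
\text{is linked with its translate by $1/(2n)$.}
\end{gathered}
\end{equation}
Indeed, the distance between the two angles is multiplied by $n$ until it enters $(\frac1{2n},\frac12]$.

\subsection{Fatou domains}
\begin{lema}\label{lem:jordan}
Suppose that $f$ is not hyperbolic. Then every component $U$ of $\Omega$ is a Jordan domain, and $f$ is injective on $\ol U$ unless $U\in\{B,T\}$. If $n=2$, then $K$ has zero area and $\sum_U(\diam U)^2<\infty$ in the spherical metric.
\end{lema}

\begin{proof}
For $n\ge3$, the boundary of $B$ is a Jordan curve whenever $J$ is not a Cantor set \cite{QWY}. For $n=2$ the map is semi-hyperbolic, so it has no Siegel disk \cite{Man93} and $K=J$. This set has zero area \cite{Yin}, and the Fatou domains are John domains with a uniform constant \cite[Proposition 9]{Mih}. Hence the series converges and $\pa B$ is locally connected. If two rays of $B$ landed together, then by \eqref{eq:link} some image of their landing point would be fixed by $r$, which is absurd. So $\pa B$ is again a Jordan curve.

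Finally, $T=\tau(B)$, and $f$ is univalent on every other component $U$. If $f(U)$ is a Jordan domain, the inverse of $f|_U$ extends continuously and injectively to its closure. The lemma follows by induction on the generation.
\end{proof}

In this situation $U$ contains exactly one iterated preimage of $\infty$, its \tb{center}. A Riemann map taking the center to $0$ defines an \tb{angle} on $\pa U$, up to an additive constant. A map $\pa U\to\pa U'$ that adds a constant to the angle is a \tb{rigid} map.

\begin{lema}\label{lem:extension}
A quasisymmetry $\xi$ between connected Julia sets induces a bijection between their Fatou domains and homeomorphisms between the circles of prime ends. These do not depend on the chosen extension of $\xi$. Let $\hat\xi$ be equal to $\xi$ on $J$, and to the Douady--Earle extension of the boundary map on each Fatou domain. Then $\hat\xi$ is quasiconformal on $\EC$.
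\end{lema}

\begin{proof}
Let $h$ be a quasiconformal homeomorphism fixing $J$ pointwise. It preserves each Fatou domain \cite{BK}. Suppose it moves a prime end. Choose two rays close to that prime end which land at different points. By Lindel\"of's theorem, each lands together with the ray of the image prime end. This produces two Jordan curves that cross exactly once, which is impossible.

Now fix a quasiconformal extension of $\xi$. On each Fatou domain, $\hat\xi$ is uniformly quasiconformal \cite{DE}, and so lies at a uniformly bounded hyperbolic distance from that extension. Hence $\hat\xi$ is a homeomorphism. It is quasiconformal off $J$ with bounded dilatation and agrees on $J$ with a quasiconformal map, so it is quasiconformal by Rickman's lemma \cite{Ric}.
\end{proof}

The assignment $\xi\mapsto\hat\xi$ commutes with pre- and postcomposition by M\"obius maps. Moreover, $\hat\xi$ is conformal on every domain whose boundary map is M\"obius in the disk coordinates.

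Call a Fatou domain \tb{petal-like} if it has positive upper Lebesgue density at some point of $J$ where a finite union of Fatou domains has density one. Quasiconformal maps preserve density points \cite{GK}, so quasisymmetries preserve this property.

\begin{lema}\label{lem:petal}
If $f$ is hyperbolic or parabolic, then a Fatou domain is petal-like if and only if it is eventually mapped to an immediate parabolic basin.
\end{lema}

\begin{proof}
At a parabolic point, each immediate basin has positive density and their union has density one. Since $J$ contains no critical point, the same picture appears at all iterated preimages of such a point.

The orbit of any other $x\in J$ has a limit point $y\notin P$. Fix a disk around $y$ disjoint from $P$, and inside it a disk contained in $\Omega\sm B$. Pull both back along the orbit of $x$. By Koebe's theorem, the pullbacks of the second disk fill a definite proportion of arbitrarily small disks around $x$. They lie in components of $\Omega$ whose generations tend to infinity. So no finite union of Fatou domains has density one at $x$.
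\end{proof}

\section{Test functions and fibers}\label{sec3}

From here to the end of Section \ref{sec6}, the map $f$ is admissible and \emph{not hyperbolic}. We first construct one Sobolev function, and then use it to divide these maps into two classes.

\subsection{The basic function}
\begin{prop}\label{prop:theta}
There is a continuous real function $\theta\in W^{1,2}_{\rm loc}(\C^*)$ such that $\theta=0$ on the ray $v\R_+$, $\theta=1$ on the ray $v\R_-$, $d\theta=0$ almost everywhere on $K$, and
$$\sum_{U}(\osc_{\pa U}\theta)^2<\infty,$$
where $U$ runs over the components of $\Omega$.
\end{prop}

\begin{proof}
After a linear conjugacy, $v=1$ and $f(z)=\frac12(az^n+(az^n)^{-1})$ for some $a\in\C^*$. Put $u_0(z)=|\arg z|/\pi$. If $n=2$, then $\theta=u_0$ works by Lemma \ref{lem:jordan}. Let $n\ge3$, and let $\HH$ be the upper half-plane.

\smallskip\noindent\tb{Step 1. An operator.}
The rays on which $az^n$ is real cut $\C^*$ into $2n$ sectors. Each sector $\Sigma$ is mapped conformally by $f$ onto the plane slit along $(-\infty,-1]$ and $[1,\infty)$, and its two sides go to the two slits. The circle $|az^n|=1$ cuts $\Sigma$ into two halves, each mapped onto $\HH$ by $f$ or $-f$.

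Let $\mc T$ be the set of $[0,1]$-valued functions, defined and locally Lipschitz on $\C^*$ minus finitely many centers, with $u=0$ on $\R_+$ and $u(-z)=1-u(z)$. Such a function is determined by its values on $\ol\HH$. For $u\in\mc T$ and a sector $\Sigma\subset\HH$, let $u_\Sigma$ be whichever of $u\circ f$ and $1-u\circ f$ vanishes on the clockwise side of $\Sigma$. It equals $1$ on the other side. Extending it to $\ol\HH$ by the constants $0$ and $1$ gives $u_\Sigma\in\mc T$.

If $n\ge4$, or if $n=3$ and $a$ is real, then $\HH$ contains $M\ge3$ sectors. In this case set
$$\mc Ru=\frac1M\sum_{\Sigma\subset\HH}u_\Sigma .$$

Otherwise $n=3$, and the sides of the sectors have arguments $\alpha+k\pi/3$. Reflecting in the imaginary axis if necessary, we may assume $\pi/6\le\alpha<\pi/3$. Let $\Sigma_1,\Sigma_2$ be the two sectors in $\HH$, in counterclockwise order. Define $u'=u_{\Sigma_1}$ on $\ol\HH$ and $u'=u_{\Sigma_2}$ on $-\ol\HH$. The inequalities $\alpha+\pi/3\le3\alpha$ and $2\pi/3-\alpha\le3\alpha$ show that $\Sigma_1$ and $-\Sigma_2$ lie in $\{|\arg z|<3\alpha\}$, and that $u'=1$ where $|\arg z|\ge3\alpha$.

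Choose the sign so that $\pm f$ maps the ray $\arg z=\alpha$ onto $[1,\infty)$. Then $\pm f$ maps $\R_+$ onto a branch of a hyperbola, or the imaginary axis, lying in $\{|\arg z|\ge3\alpha\}\cup\{0\}$. It maps $\{0<\arg z<\alpha\}$ conformally onto a region containing $\Sigma_1$ and $-\Sigma_2$. Put $u^*=1-u'\circ(\pm f)$ on $\{0\le\arg z\le\alpha\}$, and $u^*=1$ on the rest of $\ol\HH$. Then $u^*\in\mc T$, and we set
$$\mc Ru=\tfrac25u_{\Sigma_1}+\tfrac25u_{\Sigma_2}+\tfrac15u^* .$$

In both cases there are finitely many conformal maps $g_i:\HH\to\HH$ with disjoint images, each an inverse branch of $\pm f$ or $\pm f^2$, and constants $b_i$ and $p_i\in(0,1)$ such that
$$(\mc Ru)\circ g_i=b_i\pm p_iu .$$
On $\ol\HH\sm\bigcup g_i(\ol\HH)$, the function $\mc Ru$ is independent of $u$ and takes finitely many values. The number $\kappa=\sum p_i^2$ equals $2/M$ in the first case and $4\cdot\frac4{25}+4\cdot\frac1{25}$ in the second. Thus $\kappa<1$.

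\smallskip\noindent\tb{Step 2. The function $\theta$.}
The linear part $\mc L$ of $\mc R$ is given by $\mc Lw=\pm p_i\,w\circ g_i^{-1}$ on $g_i(\HH)$, and $\mc Lw=0$ elsewhere. It multiplies the supremum norm by $\max p_i<1$ and the Dirichlet integral by $\kappa$. So $u_k=\mc R^ku_0$ converges uniformly to a function $u_\infty$, which is continuous off the centers.

Multiply $u_1-u_0$ by a smooth cutoff that equals $1$ near $K$ and vanishes near $0$, $\infty$ and the singular points of $u_1$. The result $w$ is Lipschitz on $\ol\HH$ and vanishes on $\R$. Define
$$\theta=u_0+\sum_{k\ge0}\mc L^kw\quad\text{on }\ol\HH\sm\{0\},\qquad\theta(-z)=1-\theta(z).$$
The series converges uniformly and in the Dirichlet norm, and its terms vanish on $\R$. On $K$ the partial sums are the functions $u_k$, because $\pm f$ preserves $K$ and $\Omega$. Hence $\theta=u_\infty$ on $K$. Moreover,
$$\int_K|du_k|^2=\kappa^k\int_K|du_0|^2\longrightarrow0,$$
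so $d\theta=0$ almost everywhere on $K$.

\smallskip\noindent\tb{Step 3. Oscillations.}
For a word $I=i_1\cdots i_m$, put $g_I=g_{i_1}\circ\dots\circ g_{i_m}$ and $p_I=p_{i_1}\cdots p_{i_m}$. Then $g_I$ is an inverse branch of $\pm f^{j(I)}$ for some $j(I)$. Call $\pm g_I(\ol\HH)$ the \emph{tiles} of depth $m$. On such a tile $u_\infty$ oscillates by at most $p_I$. Off the tiles of depth $m$ it takes finitely many values.

Let $U$ have generation $k\ge2$ and center $z_U$. Assign to $U$ each tile $\pm g_I(\ol\HH)$ that contains $z_U$, satisfies $j(I)\ge k-1$, and has no proper initial subword of $I$ satisfying this inequality. Then $j(I)\in\{k-1,k\}$, so $z_U$ is one of the points $\pm g_I(0)$, $\pm g_I(\infty)$. Thus each tile is assigned to at most two domains. The tiles assigned to $U$ have disjoint interiors, and each has an angle of at least $\pi/n$ at $z_U$. So there are at most $2n$ of them.

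Suppose $z\in U$ lies in tiles of every depth. Then it lies in a nested sequence of tiles, say $g_I(\ol\HH)$. For long words $I$, the point $g_I^{-1}(z)$ belongs to a fixed connected neighborhood of $\infty$ in $\ol\HH$ contained in $B$. The map $g_I$ sends this neighborhood into $U$, so $g_I(\infty)=z_U$. Hence all tiles of the sequence contain $z_U$, and one of them is assigned to $U$.

It follows that the images of the assigned tiles cover the interval $u_\infty(U\sm\{z_U\})$ up to a countable set. So $\osc_{\pa U}\theta$ is at most the sum of the corresponding $p_I$. By Cauchy--Schwarz,
$$\sum_{U\ne B,T}(\osc_{\pa U}\theta)^2\le8n\sum_Ip_I^2=8n\sum_{m\ge1}\kappa^m<\infty.\qedhere$$
\end{proof}

\subsection{Fibers}
A \tb{hole} is a Fatou domain that is a Jordan domain and is not eventually mapped to a parabolic basin. A Siegel disk with locally connected boundary is a Jordan domain \cite[\S18]{Mil}. So the holes are the components of $\Omega$ and the iterated preimages of Jordan Siegel disks. Their union is completely invariant under $f$. Its complement $X$ satisfies $J\subset X\subset K$. By Lemma \ref{lem:petal}, every element of $\QS(J)$ permutes the holes.

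Let $\mc D$ be the space of continuous real functions $u\in W^{1,2}(\EC)$ such that $du=0$ almost everywhere on $X$ and
$$\|u\|^2:=\sum_{U\text{ hole}}(\osc_{\pa U}u)^2<\infty .$$
These are the \tb{test functions}. The space $\mc D$ is closed under postcomposition with Lipschitz functions, and hence under products, maxima and minima. It is also closed under precomposition with $f$, under precomposition with quasiconformal homeomorphisms preserving $J$, and under the push-forward $f_*$ defined by $(f_*u)\circ f=\sum_{g\in\Gamma}u\circ g$. It contains $\theta$, cut off near $0$ and $\infty$. Note that $\theta$ is constant on every Fatou domain outside $\Omega$.

Two points of $X$ are equivalent if every test function takes the same value at both. This is a closed equivalence relation, and we call its classes \tb{fibers}. They are permuted by $\hat\gamma$ for each $\gamma\in\QS(J)$. The closure of a Fatou domain that is not a hole lies in one fiber.

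\begin{lema}\label{lem:fiber}
Let $F$ be a fiber.
\begin{enumerate}
\item For every neighborhood $O$ of $F$ there is $u\in\mc D$ with $0\le u\le1$, $u=1$ near $F$ and $u=0$ off $O$.
\item $F$ is connected, and $f(F)$ is a fiber.
\item $F$ does not separate $0$ from $\infty$, and is not invariant under a nontrivial rotation.
\item $F$ meets the boundary of each component of $\Omega$ in at most one point.
\item If $F$ is invariant under a nontrivial element of $\Gamma$, then $F$ contains a free critical point.
\end{enumerate}
\end{lema}

\begin{proof}
(1) For each $y\notin O$ there is a test function with values in $[0,1]$ that equals $1$ near $F$ and $0$ near $y$. If $y$ lies in a hole, use a smooth function that is constant off a compact subset of that hole. Take the minimum of finitely many of these functions.

(2) Suppose $F$ is covered by disjoint open sets $O_1,O_2$, both meeting it. Take $u$ from (1) for $O_1\cup O_2$. The function equal to $u$ on $O_1$ and to $0$ elsewhere is a test function, because the boundaries of holes are connected. It is not constant on $F$, a contradiction.

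Since $u\circ f\in\mc D$ for all $u\in\mc D$, the set $f(F)$ lies in a fiber $F'$. For $u\in\mc D$, all the functions $f_*(u^j)$ are constant on $F'$, so $u$ takes finitely many values on $f^{-1}(F')$. Hence $F$ is a component of $f^{-1}(F')$, and therefore maps onto $F'$.

(3) The function $\theta$ is constant on $F$, so $F$ cannot meet both $v\R_+$ and $v\R_-$.

(4) Suppose $F$ meets $\pa B$ twice. By \eqref{eq:link}, some forward image $F'$ of $F$ and its rotation $r(F')$ meet $\pa B$ in linked pairs. Both are continua outside $B$, so they intersect and therefore coincide. This contradicts (3). The case of $T$ follows by symmetry, and the other cases follow from (2) and Lemma \ref{lem:jordan}.

(5) By (3) the element is a flip, and its fixed points are free critical points. If $F$ contains neither of them, it separates them. Then one of them lies in a bounded component $O$ of $\C\sm F$.

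By (3), no fiber surrounds the pole $0$. So by the maximum principle, $f^k(O)$ lies in the polynomial hull of the fiber $f^k(F)$ for every $k$. Thus $O$ lies in a Fatou domain $W$. Since $W$ contains a free critical point, $f$ is parabolic and $W$ is not a hole. Then $\ol W$ lies in one fiber, which is $F$ because $\pa O\subset F$. This contradicts $O\cap F=\emptyset$.
\end{proof}

\subsection{A dichotomy}
We say that $f$ is \tb{bridged} if some fiber meets both $\pa B$ and $\pa T$, and \tb{unbridged} otherwise. For the external map argument below, compare \cite[Theorem B]{BOPT}. A related polynomial-like restriction appears in \cite[\S4]{QRWY}.

\begin{prop}\label{prop:unbridged}
Suppose $f$ is unbridged. Then near $\ol B$ it is conjugate to $z\mapsto z^n$ by a quasiconformal map that is conformal on $B$. Each point of $\pa B$ is a fiber, and the closure of no other Fatou domain meets $\ol B$.
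\end{prop}

\begin{proof}
Let $Z_0$ be the union of $B$ and all fibers meeting $\pa B$. It is an $r$-invariant continuum. It is disjoint from $\tau(Z_0)$, and $f^{-1}(Z_0)=Z_0\cup\tau(Z_0)$. Let $O$ be the component of $\EC\sm Z_0$ containing $T$. Put $Z=\EC\sm O$, and consider the annulus $A=\EC\sm(Z\cup\tau(Z))$.

The annulus $A$ is a $G$-invariant component of $f^{-1}(\EC\sm Z_0)$. So $f(A)$ is a component of $\EC\sm Z_0$ invariant under $z\mapsto-z$, and it must be $O$. Thus $f^{-1}(O)=A$, and $f:A\to O$ has degree $n$ at each end.

Conjugate $f$ by a Riemann map of $O$, near the end of $A$ at $Z$. By reflection we obtain an analytic covering $h$ of the unit circle, of degree $n$ and without critical points. By Ma\~n\'e's theorem \cite{Man85}, either $h$ is expanding or it has a non-repelling cycle.

Such a cycle would attract an open subset of the disk. So an open set of points would have $f$-orbits that stay in $A$ and tend to $Z$. These points are in the Fatou set. Their orbits enter neither $B$ nor a Siegel disk, so they converge to a parabolic cycle in $\pa Z\subset Z_0$. But the closure of each immediate basin of this cycle lies in one fiber, and hence in $Z_0$. This is a contradiction.

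So $h$ is expanding, and $f$ has a polynomial-like restriction of degree $n$ with filled Julia set $Z$. Its only critical point is $\infty$, since flips exchange $Z$ and $\tau(Z)$. By the straightening theorem \cite{DH} it is hybrid equivalent to $z^n$. Therefore $Z=Z_0=\ol B$. By Lemma \ref{lem:fiber}(4), each point of $\pa B$ is a fiber.

Finally, suppose that the closure of a Fatou domain $W\ne B$ meets $\ol B$. Then $W$ is a hole, because these fibers are points. Iterating, we may assume that $W=T$ or that $W$ is a Jordan Siegel disk. The first case makes $f$ bridged. In the second, all orbits of the return map on $\pa W$ are dense, so $\pa W=\pa B$. This is impossible, since $f$ is not injective on $\pa B$.
\end{proof}

The next two sections prove the following statement, one for each class of maps.

\begin{prop}\label{prop:rigid}
Every $\gamma\in\QS(J)$ permutes the components of $\Omega$ and is rigid on the boundary of each. Consequently, $\hat\gamma$ is conformal on $\Omega$ and maps centers to centers.
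\end{prop}

\section{Boundary maps in the bridged case}\label{sec4}

\begin{proof}[Proof of Proposition \ref{prop:rigid} for bridged maps]
\tb{Step 1. The bridges.}
Let a fiber $F$ meet $\pa B$ at $x$ and $\pa T$ at $y$. By Lemma \ref{lem:fiber}(2) and (4), $f(x)=f(y)$. Since $\tau(y)\in\pa B$ has the same image, $x=r^{2j}\tau(y)$ for some $j$. So $F$ is invariant under a flip in $\Gamma$, and contains a free critical point.

Rotating, we see that the fibers meeting both $\pa B$ and $\pa T$ are exactly the fibers of the free critical points. There are $2n$ of them by Lemma \ref{lem:fiber}(3). They meet $\pa B$ in $2n$ points with equally spaced angles.

\smallskip\noindent\tb{Step 2. The basin is preserved.}
By Step 1, the fiber of each point of $P$ meets $\pa B$, necessarily in one point. Let $\Delta$ be a Jordan Siegel disk of period $p$. Since $\pa\Delta\subset P$, we obtain a continuous map $\pa\Delta\to\pa B$ commuting with $f^p$. Its image is connected and every $f^p$-orbit in it is dense, so it is a point.

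Thus $\pa\Delta$ lies in one fiber, and so does the boundary of every hole outside $\Omega$. By Lemma \ref{lem:fiber}(4), $\gamma$ permutes the components of $\Omega$.

\smallskip\noindent\tb{Step 3. The pair $\{B,T\}$ is preserved.}
Let $U$ be a component of $\Omega$ and $\mc A$ a set of such components. Let $L(U,\mc A)$ be the set of points of $\pa U$ whose fiber meets the boundary of a member of $\mc A$, and let $\ell(U,\mc A)$ be its cardinality. For single domains, $\ell(U,U')=\ell(U',U)$. Since $f$ maps fibers onto fibers,
\begin{equation}\label{eq:L}
L(U,f^{-1}\mc A)=\pa U\cap f^{-1}\bigl(L(f(U),\mc A)\bigr).
\end{equation}
We have $\ell(B,T)=2n$. We claim that $\ell(U,U')\le n+1<2n$ for every other pair of distinct components.

First let $U$ have generation $2$. Then $\ell(U,\{B,T\})=2n$ by \eqref{eq:L}. The flip fixing the center of $U$ shows that $\ell(U,B)=\ell(U,T)$. A point of $L(U,B)\cap L(U,T)$ is mapped to a point of $\pa T$ in the fiber of $v$ or $-v$, so there are at most two such points. Hence $2\ell(U,B)\le2n+2$.

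Next let $U$ have generation $k\ge2$, and let $U'$ have smaller generation. Applying $f^{k-2}$ and \eqref{eq:L} reduces the claim to the previous case.

Finally, let $U$ and $U'$ have the same generation. After iterating we may assume $f(U)=f(U')$, so $U'=g(U)$ for a nontrivial $g\in\Gamma$. Let a fiber $F$ meet $\pa U$ at $x$ and $\pa U'$ at $y$. Then $f(x)=f(y)$, so $y=g(x)$ and $g(F)=F$. By Lemma \ref{lem:fiber}(5), $f(x)$ lies in the fiber of $v$ or $-v$. Hence $\ell(U,U')\le2$.

This proves the claim, so $\gamma$ preserves $\{B,T\}$. Elements of $G$ are rigid on all boundaries. Composing with $\tau$, we may therefore assume $\gamma(B)=B$.

\smallskip\noindent\tb{Step 4. Rigidity.}
Let $\mc A_k$ be the set of components of generation at most $k$. For $U\notin\mc A_k$, \eqref{eq:L} gives $\ell(U,\mc A_k)=\ell(f^k(U),B)$. This equals $2n$ exactly when $U\in\mc A_{k+1}$. By induction, $\gamma$ preserves generations.

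Let $U$ have generation $k$, and let $m\ge k$. Then
$$L(U,\mc A_{m+1}\sm\mc A_m)=\pa U\cap f^{-m}(L(B,T)).$$
This is a finite set of points with equally spaced angles, and the spacing tends to $0$ as $m\to\infty$. The map $\gamma$ sends it onto the corresponding subset of $\pa\gamma(U)$, preserving the cyclic order. Hence $\gamma|_{\pa U}$ is rigid.
\end{proof}

\section{Boundary maps in the unbridged case}\label{sec5}

In this section $f$ is unbridged. We straighten the dynamics near $\pa B$ and show that every local symmetry is affine on the boundary.

\subsection{A half-plane model}
Let $\psi$ be the conjugacy of Proposition \ref{prop:unbridged}. For a small $y_0>0$, put $\Psi(z)=\psi^{-1}(e^{2\pi iz})$ on $\{\im z<y_0\}$. This map is locally quasiconformal and takes the lower half-plane into $B$. It satisfies $\Psi(z+1)=\Psi(z)$ and $\Psi(nz)=f(\Psi(z))$.

Let $\mc X\subset\ol\HH$ be the closed set with $n\mc X=\mc X$ that agrees with $\Psi^{-1}(X)$ below height $y_0$. For each $m\in\Z$, it is $n^m$-periodic below height $n^my_0$. So any sequence of real translates of $\mc X$ has a subsequence converging to a set $\mc Y$ which, below each height, is a real translate of $\mc X$. We call such a set $\mc Y$ a \tb{tangent}.

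The holes of $\mc Y$ are the components of $\HH\sm\mc Y$. Let $\mc D(\mc Y)$ consist of the continuous functions $u$ on $\ol\HH$ that are constant near $\infty$, have finite Dirichlet integral, satisfy $du=0$ almost everywhere on $\mc Y$, and have
$$\rho_u:=(\osc_{\pa U}u)_U\in\ell^2 .$$
We write $\|u\|=\|\rho_u\|_{\ell^2}$.

\begin{lema}\label{lem:bump}
There are $C>1$ and a finite set $\mc P\subset\ell^2$ such that the following hold for every tangent $\mc Y$, every $x\in\R$ and every $s>0$.
\begin{enumerate}
\item Each hole meeting $\D(x,s)$ is contained in $\D(x,Cs)$.
\item There is $\eta\in\mc D(\mc Y)$ with $0\le\eta\le1$, $\eta=1$ on $\D(x,s)$ and $\eta=0$ off $\D(x,Cs)$, such that $\rho_\eta$ is, apart from zeros, a rearrangement of a member of $\mc P$.
\end{enumerate}
\end{lema}

We call such an $\eta$ a \tb{bump}. By (1), the closure of each hole is a compact subset of $\HH$.

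\begin{proof}
Let $p\in\pa B$, and let $O$ be a small disk around $p$. By Lemma \ref{lem:fiber}(1), there is $u\in\mc D$ equal to $1$ on a smaller disk $O'$ around $p$ and to $0$ off $O$. A hole that meets $O'$ and is not contained in $O$ has $\osc_{\pa U}u=1$. There are finitely many such holes, and only $B$ has $p$ in its closure. So after shrinking $O'$, every hole other than $B$ that meets $O'$ lies in $O$.

Transport these facts by $\Psi$ and use the compactness of $\R/\Z$. We obtain (1) and (2) for $\mc X$, for one small $s$ and all $x$. Scaling by powers of $n$ gives all $s$. Both statements concern bounded regions, so they pass to tangents.
\end{proof}

\begin{lema}\label{lem:capacity}
The following estimates are uniform over all tangents $\mc Y$.
\begin{enumerate}
\item For every $\delta>0$ there is $R$ such that, for all $x\in\R$ and $s>0$, some $u\in\mc D(\mc Y)$ with $0\le u\le1$ and $\|u\|<\delta$ equals $1$ on $\D(x,s)$ and $0$ off $\D(x,Rs)$.
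\item For disjoint nondegenerate compact intervals $I,I'\subset\R$ there is $c>0$ such that $\|u\|\ge c$ whenever $u\in\mc D(\mc Y)$ equals $0$ on $I$ and $1$ on $I'$.
\end{enumerate}
\end{lema}

\begin{proof}
(1) Take bumps at $x$ at the scales $C^{3j}s$, for $0\le j<m$. By Lemma \ref{lem:bump}(1), their oscillation sequences have disjoint supports. So their average has norm $O(m^{-1/2})$.

(2) Let $\eta$ be a maximum of boundedly many bumps, equal to $1$ on the gap between $I$ and $I'$, and to $0$ on $\R$ outside the convex hull of $I\cup I'$. Put $W=(u,\eta)$. Let $O$ be a half-disk containing the support of $\eta$ and all holes that meet it. Then $W(\pa O)$ avoids the open unit square and winds once around it.

For a bounded open set $V$, a map $W\in C(\ol V)\cap W^{1,2}(V)$ into $\R^2$, and a Borel set $A$ disjoint from $W(\pa V)$, we have the degree formula
$$\int_V1_A(W)\det DW=\int_A\deg(W,V,y)\,dy .$$
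(For continuous functions with compact support off $W(\pa V)$ in place of $1_A$, it follows by mollifying $W$. This identifies the two measures.)

Let $A$ be the open unit square minus all the rectangles $u(\pa U)\times\eta(\pa U)$. For $V=O$, the formula gives $\pm\operatorname{area}(A)$. For a hole $V=U$ it gives $0$. Also $\det DW=0$ almost everywhere on $\mc Y$. Hence $A$ has zero area, and
$$1\le\sum_U\rho_u(U)\rho_\eta(U)\le\|u\|\,\|\eta\| .\qedhere$$
\end{proof}

\subsection{Local rigidity}
\begin{prop}\label{prop:liouville}
There is $\epsilon_0\in(0,1/2)$ with the following property. Let $\Phi$ be a quasiconformal homeomorphism of $\C$ preserving $\HH$ and a tangent $\mc Y$. If $|\Phi(t)-t|\le\epsilon_0$ on $[-1,1]$, then $\Phi$ is the identity on $\R$.
\end{prop}

\begin{proof}
Composition with $\Phi$ preserves $\mc D(\mc Y)$ and $\|\cdot\|$. Suppose that $\Phi$ is not the identity on $\R$.

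\smallskip\noindent\tb{Claim.} \emph{Let $E\subset\HH$ be compact with $\Phi(E)=E$, let $I\subset\R$ be a compact interval, and let $\delta>0$. Then some $w\in\mc D(\mc Y)$ with $0\le w\le1$ and $\|w\|<\delta$ equals $1$ on $E$ and $0$ on $I$.}

\smallskip
It suffices to show that, after possibly replacing $\Phi$ by $\Phi^{-1}$, the intervals $\Phi^j(I)$ tend to $\infty$ or to a real point. Indeed, Lemma \ref{lem:capacity}(1) then gives such a function for $E$ and $\Phi^j(I)$ with $j$ large, and we compose it with $\Phi^j$.

If $\Phi$ has no real fixed point, the intervals tend to $\infty$. Otherwise we may assume that $\Phi^j(A)$ shrinks to a fixed point $a$, for some nondegenerate compact interval $A$ with endpoint $a$. Let $A'$ be a nondegenerate compact interval disjoint from $A$. The distance from $a$ to $\Phi^j(A')$ must tend to $0$. Otherwise Lemma \ref{lem:capacity}(1), composed with $\Phi^j$, would give functions of arbitrarily small norm separating $A$ from $A'$, against Lemma \ref{lem:capacity}(2). Taking $A'$ on either side of $I\cup A$ shows that $\Phi^j(I)\to a$. This proves the claim.

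\smallskip
Let $c$ be the constant of Lemma \ref{lem:capacity}(2) for $I=[-\frac12,-\frac14]$ and $I'=[\frac14,\frac12]$. Let $u$ be a maximum of boundedly many bumps, with $u=1$ on $[\frac18,\frac34]$ and $u=0$ on $[-\frac34,-\frac18]$. Since $\mc P$ is finite, there is $m$, independent of $\mc Y$, such that $\rho_u$ has norm at most $c/4$ outside a set $\mc S$ of $m$ holes. Choose $N$ with $m/\sqrt N\le c/4$, and put $\epsilon_0=1/(8N)$. Then
$$\bar u=\frac1N\sum_{j=0}^{N-1}u\circ\Phi^j$$
equals $0$ on $I$ and $1$ on $I'$, and $\rho_{\bar u}\le\frac1N\sum_j\rho_u\circ\Phi^j$.

If a hole is not $\Phi$-periodic, the corresponding average of its indicator has $\ell^2$-norm $N^{-1/2}$. Let $E$ be the union of the closures of the holes in the orbits of the periodic members of $\mc S$. On the holes outside these orbits, $\rho_{\bar u}$ has norm at most $c/4+m/\sqrt N\le c/2$.

Take $w$ from the claim with $\delta=c/4$. Then $\max(\bar u,w)$ equals $0$ on $I$, and $1$ on $I'$ and on $E$. Its norm is at most $3c/4$, which contradicts the choice of $c$.
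\end{proof}

A \tb{local symmetry} is a quasiconformal embedding $\phi$ of an open set $O\subset\C$ into $\C$ such that $\phi^{-1}(\ol\HH)=O\cap\ol\HH$ and $\phi^{-1}(\mc X)=O\cap\mc X$.

\begin{lema}\label{lem:local}
For every $Q$ there is $R\ge4$ with the following property. Let $x\in\R$, let $s$ be an integer power of $n$, and let $\phi$ be a $Q$-quasiconformal local symmetry on $\D(x,Rs)$. If $|\phi(t)-t|\le\epsilon_0s$ on $[x-s,x+s]$, then $\phi$ is the identity on $[x-2s,x+2s]$.

Consequently, two local symmetries defined near an interval $I\subset\R$ agree on $I$ if they agree on a nondegenerate subinterval.
\end{lema}

\begin{proof}
For large $R$, the hypothesis implies $|\phi(t)-t|\le\epsilon_0s/n$ on $[x-3s,x+3s]$. If not, take counterexamples with $R\to\infty$. The maps $z\mapsto(\phi(x+sz)-x)/s$ then subconverge to a quasiconformal homeomorphism of $\C$ that contradicts Proposition \ref{prop:liouville}.

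Now apply this implication repeatedly at any point $x'\in[x-2s,x+2s]$, at the scales $s/n,s/n^2,\dots$. It gives $\phi(x')=x'$. For the last assertion, apply the first one to $\phi_2^{-1}\circ\phi_1$ near an endpoint of a maximal interval of agreement.
\end{proof}

\begin{prop}\label{prop:affine}
A local symmetry $\phi$ defined near an open interval $I\subset\R$ is affine on $I$, and maps $\Z[1/n]\cap I$ into $\mathbb Q$.
\end{prop}

\begin{proof}
The assertion is local, so we may assume that $\phi$ is quasisymmetric on a disk containing $\ol I$. For large $m$ and $x\in n^{-m}\Z\cap I$, define
$$\phi_{x,m}(z)=n^l\phi(x+n^{-m}z)-j\qquad\text{on }\D(0,y_0).$$
Here $l,j\in\Z$ are chosen so that the image has diameter in $[y_0/n,y_0)$ and $\phi_{x,m}(0)\in[0,1)$. These maps are uniformly quasisymmetric local symmetries, and they form a precompact family of embeddings.

By Lemma \ref{lem:local}, applied to $\phi_{x,m}^{-1}\circ\phi_{x',m'}$, any two sufficiently close members agree on a real neighborhood of $0$. So their restrictions to $\R$ have only finitely many germs at $0$, say $N$.

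For fixed $x\in\Z[1/n]\cap I$, the numbers $n^l\phi(x)$ therefore take finitely many values modulo $1$ as $m\to\infty$. Since $l\to\infty$, the number $\phi(x)$ is rational.

For fixed large $m$, two among any $N+1$ consecutive points $x$ give the same germ. Thus
$$\phi(t+h_m)=n^{c_m}\phi(t)+d_m$$
on some subinterval, where $0<h_m\le Nn^{-m}$, $c_m\in\Z$ and $h_m,d_m\in\Z[1/n]$. Both sides are local symmetries near $I\cap(I-h_m)$. By Lemma \ref{lem:local}, the relation holds on this whole interval.

Since $h_m\to0$, we have $c_m=0$ for large $m$, and $d_m\to0$. So $\phi(t)-td_m/h_m$ is $h_m$-periodic, and its oscillation tends to $0$. Thus $\phi$ is a uniform limit of affine functions, and is affine.
\end{proof}

\subsection{Proof of Proposition \ref{prop:rigid} for unbridged maps}
A \tb{contact point} of a Fatou domain is a boundary point shared with another Fatou domain. Quasisymmetries preserve contact points. By Proposition \ref{prop:unbridged}, $B$ and $T$ have none. Hence the contact points of a component $U$ of $\Omega$ of generation $k$ are exactly the critical points of $f^k$ on $\pa U$.

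Near any other point of $\pa U$, a branch of $\Psi^{-1}\circ f^k$ is a quasiconformal chart. It takes $U$ to the lower half-plane and $X$ to $\mc X$. On $\pa U$ it is an affine function of the angle, with integer slope.

\smallskip\noindent\tb{Step 1. The basin is preserved.}
Suppose $W=\gamma(U)$ is a hole outside $\Omega$. Then $f^j(W)=\Delta$ for some $j$ and some Jordan Siegel disk $\Delta$, of period $p$ say. The curve $\pa\Delta$ lies in $P$ and is disjoint from $\pa B$. So the free critical orbits never land on $\pa B$, and $U$ has no contact points. Neither has $W$. As $f^{j+p}$ is injective on $\ol W$, it has no critical point on $\pa W$.

Consider the homeomorphism $(f^j\circ\gamma)^{-1}\circ f^p\circ(f^j\circ\gamma)$ of $\pa U$. In the charts above, it extends near each point to a local symmetry. By Proposition \ref{prop:affine} it is locally affine, hence a rotation, and the angle of rotation is rational. But it is conjugate to an irrational rotation. This contradiction shows that $\gamma$ permutes the components of $\Omega$.

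\smallskip\noindent\tb{Step 2. Contact points.}
We claim that $U$ has at most two contact points, and that if it has two, their angles differ by a half-turn. If $z$ is a contact point, then $f^i(z)=\pm v$ for some $1\le i\le k-1$. Then $k-i$ is the first time at which the orbit of $v$ enters $\pa B$, so $i$ does not depend on $z$. Since $f^i$ is injective on $\ol U$, there are at most two contact points.

If there are two, then $v$ lies on the boundaries of both $V=f^i(U)$ and $-V$. The point $v$ is not a contact point of $V$, since its orbit cannot return to $\pm v$ before it first enters $\pa B$. So $V=-V$, which means $V=T$. The points $\pm v$ differ by a half-turn of $\pa T$, and the claim follows.

\smallskip\noindent\tb{Step 3. Rigidity.}
By Proposition \ref{prop:affine}, $\gamma:\pa U\to\pa\gamma(U)$ is locally affine in the angles away from the contact points. If there are no contact points, it is rigid. Otherwise, by Step 2, it maps each complementary arc affinely onto an arc of the same angular length. So it is again rigid.\qed

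\section{An identity theorem}\label{sec6}

The map $\hat\gamma$ is now known to be conformal on $\Omega$, but $K$ may have positive area. This section shows that such maps still obey an identity theorem. The first lemma says that the components of $\Omega$ cannot be insulated from one another by $K$.

\begin{lema}\label{lem:poincare}
Let $\psi_j\in W^{1,2}(\EC)$ satisfy $0\le\psi_j\le1$ and $\int_\Omega|d\psi_j|^2\to0$. Then a subsequence converges in $L^2_{\rm loc}(\Omega)$ to a single constant.
\end{lema}

\begin{proof}
A subsequence converges on each component $U$ to a constant $c_U$. Replacing $\psi_j$ by $(\psi_j-c_B)^2$, we may assume $c_B=0$ and $c_U\ge0$. We show by induction on the generation that every $c_U$ is $0$.

Let $\omega$ equal $d\theta$ on the half-plane $v\HH$ and $0$ on the opposite half-plane. This form is closed and locally square integrable on $\C^*$. It has period $1$ around $0$ and vanishes almost everywhere on $K$. The form $\omega_k=(f^k)^*\omega$ is closed off the centers of generation at most $k+1$, and has period $1$ around each center of generation $k+1$.

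Let $\chi$ be a smooth function that vanishes near all these centers and equals $1$ outside small disks around them in $\Omega$. By Stokes' theorem,
$$\int\chi\,d\psi_j\wedge\omega_k=-\int\psi_j\,d\chi\wedge\omega_k .$$
The left side tends to $0$. Up to sign, the right side tends to the sum of the $c_U$ weighted by the periods. If $c_U=0$ for all generations up to $k$, then the $c_U$ of generation $k+1$ have sum zero, so they vanish too.
\end{proof}

Let $\mc H$ be the space of real functions $\eta\in W^{1,2}(\EC)$ with $d\eta=0$ almost everywhere on $K$. A \tb{potential} is a real function $u$, locally in $W^{1,2}$ off a finite set $S\subset\Omega$, with three properties:
\begin{itemize}
\item near each point of $S$, it is the real part of a meromorphic function;
\item $du=0$ almost everywhere on $K$;
\item $\int\langle du,d\eta\rangle=0$ for every $\eta\in\mc H$ that vanishes near $S$.
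\end{itemize}
Potentials form a vector space, and they are harmonic on $\Omega\sm S$. Since points have zero capacity, a potential without poles may be tested against itself, and so is constant.

\begin{lema}\label{lem:potential}
Prescribe principal parts at finitely many points of $\Omega$, of total order $d\ge1$. There is a potential $u$ with these principal parts, unique up to an additive constant. It is not constant on any open subset of $\Omega$. If $d=1$, then $du$ vanishes nowhere on $\Omega\sm S$.
\end{lema}

\begin{proof}
Uniqueness was noted above. Let $s$ have the prescribed singularities, be smooth elsewhere, and have compact support in $\Omega$. Off $S$, its Laplacian is a smooth density $g$ with $\int g=0$. For $t>0$, put $\sigma_t=1+t1_K$. Let $w_t\in W^{1,2}(\EC)$ be the solution with mean zero of
$$\int\sigma_t\langle dw_t,d\eta\rangle=\int g\eta\qquad\text{for all }\eta\in W^{1,2}(\EC).$$
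The integrals $\int\sigma_t|dw_t|^2$ are bounded. So along a sequence $t\to\infty$, the functions $w_t$ converge weakly to some $w\in\mc H$, and $u=s+w$ is the required potential. The functions $u_t=s+w_t$ converge to $u$ locally uniformly on $\Omega\sm S$, since the differences are harmonic.

The form $\sigma_t{*}du_t$ is closed off $S$ and has no periods, so it equals $dv_t$ for some function $v_t$. As is classical \cite[Chapter 16]{AIM}, $h_t=u_t+iv_t$ is quasiregular. It is meromorphic on $\Omega$, with poles of total order $d$. So it is a branched covering of $\EC$ of degree $d$.

Suppose that $u$ is constant on an open subset of $\Omega$, and choose a small closed disk $D$ in that set. After adding constants to the $h_t$, we have $\epsilon_t=\max_D|h_t|\to0$. On a punctured neighborhood of a pole, a subsequence of $h_t$ converges either to $\infty$ or to a function with a pole. So $|h_t|\ge1$ on some fixed disk $D'\subset\Omega$. Put
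$$\psi_t=\min\Bigl\{1,\max\Bigl\{0,\frac{\log|h_t|}{\log\epsilon_t}\Bigr\}\Bigr\}.$$
Then $\psi_t=1$ on $D$ and $\psi_t=0$ on $D'$. Since $h_t$ is meromorphic on $\Omega$ and has degree $d$,
$$\int_\Omega|d\psi_t|^2\le\frac{2\pi d}{|\log\epsilon_t|}\longrightarrow0 .$$
This contradicts Lemma \ref{lem:poincare}.

If $d=1$, then each $h_t$ is injective. Near any point of $\Omega\sm S$, the maps $h_t$ converge, after adding constants, to a nonconstant holomorphic function with real part $u$. It is univalent by Hurwitz's theorem, so $du\ne0$.
\end{proof}

Call a map \tb{regular} if it is a composition of copies of $f$ and of quasiconformal homeomorphisms of $\EC$ that preserve $\Omega$ and are conformal on $\Omega$.

\begin{prop}\label{prop:identity}
If $u$ is a potential and $p$ is regular, then $u\circ p$ is a potential. Two regular maps that agree on a nonempty open subset of $\Omega$ agree on $\Omega\cup J$.
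\end{prop}

\begin{proof}
It suffices to prove the first statement when $p$ is $f$ or a homeomorphism. In both cases the push-forward $p_*$ preserves $\mc H$, and
$$\int\langle d(u\circ p),d\eta\rangle=\int\langle du,d(p_*\eta)\rangle .$$
Indeed, both integrands vanish almost everywhere off $\Omega$, and $p$ is holomorphic on $\Omega$.

Now let $p_1,p_2$ agree on an open subset of $\Omega$. For $a\in\Omega$, take a potential $u$ whose only pole is $a$. The potential $u\circ p_1-u\circ p_2$ vanishes on an open subset of $\Omega$, so it has no poles by Lemma \ref{lem:potential}. Hence $p_1^{-1}(a)=p_2^{-1}(a)$. As $a$ is arbitrary, $p_1=p_2$ on $\Omega$, and also on $J=\pa\Omega$.
\end{proof}

\section{Quasisymmetric rigidity of the Julia sets}\label{sec7}

We use two standard facts. Parameters in one component of the stable set are conjugate on their Julia sets by a quasiconformal homeomorphism of $\EC$ \cite{MSS}. Also, each hyperbolic component with connected Julia sets contains a PCF parameter. This follows from the surgery of \cite{McM}, carried out symmetrically; see also \cite{QRWY}.

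\begin{proof}[Proof of Theorem \ref{main1}]
If $f$ is hyperbolic, these facts and Theorem A show that $\QS(J)$ has order $4n$, so it equals $G$. Suppose $f$ is not hyperbolic, and let $\gamma\in\QS(J)$. We write $\gamma$ also for $\hat\gamma$, which is regular by Proposition \ref{prop:rigid}.

\smallskip\noindent\tb{Claim.} \emph{$\gamma(B)\in\{B,T\}$.}

\smallskip
Suppose $\gamma(B)$ has generation $k\ge2$. Then $f^{k-1}\circ\gamma$ maps $B$ conformally onto $T$ and sends $\infty$ to $0$. So on $B$ we have
$$f^{k-1}\circ\gamma\circ r=r^{-1}\circ f^{k-1}\circ\gamma .$$
By Proposition \ref{prop:identity}, this holds on $\Omega$. Hence $r'=\gamma\circ r\circ\gamma^{-1}$ satisfies $f^{k-1}\circ r'=r^{-1}\circ f^{k-1}$ on $\Omega$.

The only components of $\Omega$ on which $f^{k-1}$ has degree $n^{k-1}$ are $B$ and $T$. So $r'$ preserves $\{B,T\}$, and $(r')^2$ fixes both domains. But $r^2$ fixes only $B$ and $T$, so $(r')^2$ fixes only $\gamma(B)$ and $\gamma(T)$. This contradicts $k\ge2$ and proves the claim.

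\smallskip
After composing with $\tau$, we may assume $\gamma(B)=B$. The claim, applied to $\gamma\circ\tau$, gives $\gamma(T)=T$, and so $\gamma(0)=0$. In the B\"ottcher coordinate of $B$, the map $\gamma$ is multiplication by a number $a$ with $|a|=1$. Hence $f\circ\gamma=\gamma^n\circ f$ on $B$, and therefore on $\Omega$. Put $b=\gamma'(0)$. Comparing leading terms at $0$ gives
$$b^{-n}=a^n .$$

For $c\in\C$, let $u_c$ be a potential whose only principal part is $\re(cz)$ at $\infty$. Put $\Lambda(c)=\pa_zu_c(0)$. By Lemma \ref{lem:potential}, $\Lambda$ is $\R$-linear and injective. By Proposition \ref{prop:identity} and uniqueness, $u_c\circ\gamma-u_{ac}$ is constant. Thus
$$\Lambda(ac)=b\Lambda(c).$$
The same argument for $r$ shows that $\Lambda$ commutes with multiplication by the nonreal number $e^{\pi i/n}$. So $\Lambda$ is $\C$-linear, and $b=a$.

It follows that $a^{2n}=1$. The rotation $z\mapsto az$ belongs to $G$ and agrees with $\gamma$ on $B$. By Proposition \ref{prop:identity}, the two maps agree on $J$.
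\end{proof}

\begin{proof}[Proof of Theorems \ref{main2} and \ref{main3}]
The condition in Theorem \ref{main2} is sufficient, by \cite{MSS} and the identity $J_{a^{2n}\lambda}=aJ_\lambda$. Conversely, let $\xi:J\to\tilde J$ be a quasisymmetry. Tildes denote the objects attached to $\tilde f=f_{\tilde\lambda}$.

\smallskip\noindent\tb{Step 1. The deck groups correspond.}
By Theorem \ref{main1}, $\xi G\xi^{-1}=\tilde G$. So the exponents agree. The group $\langle r\rangle$ is the only cyclic subgroup of order $2n$, and it preserves no Fatou domains other than $B$ and $T$. After precomposing with $\tau$ if necessary, we thus have $\xi(B)=\tilde B$. Comparing rotation numbers on $\pa B$ shows that $\xi$ commutes with $r$.

A flip has a fixed point in $J$ exactly when it belongs to $\Gamma$ and the free critical points lie in $J$. So if the free critical points of one map lie in its Julia set, the same is true of the other map, and $\xi\Gamma\xi^{-1}=\tilde\Gamma$.

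Otherwise, by Lemma \ref{lem:petal}, both maps are parabolic or both are hyperbolic. In the parabolic case, the flips in $\Gamma$ are those that preserve a petal-like domain. So again $\xi\Gamma\xi^{-1}=\tilde\Gamma$.

In the hyperbolic case, apply Theorem A to PCF parameters in the two hyperbolic components. It shows that $\lambda$ and $a^{-2n}\tilde\lambda$ lie in one component, for some $a$ with $a^{2n(n-1)}=1$. This proves Theorem \ref{main2} in this case. If $h$ is the resulting conjugacy on Julia sets, then Theorem \ref{main1} gives $\xi\circ g=ah$ for some $g\in G$. This proves Theorem \ref{main3}. From now on, neither map is hyperbolic.

\smallskip\noindent\tb{Step 2. Descent.}
The extension $\hat\xi$ conjugates $\Gamma$ to $\tilde\Gamma$ on all of $\EC$. So it descends to a quasiconformal homeomorphism $\xi_1$ with
$$\xi_1\circ f=\tilde f\circ\hat\xi .$$
We have $\xi_1(J)=\tilde J$ and $\xi_1(B)=\tilde B$. By Theorem \ref{main1}, $\xi_1=\omega\xi$ on $J$ for some $\omega$ with $\omega^{2n}=1$.

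Choose $a$ with $a^{n-1}=\omega$, and put $\lambda'=a^{-2n}\tilde\lambda$. Then $a^{-1}\omega^{-1}\tilde f(az)=f_{\lambda'}(z)$. So $\eta=a^{-1}\xi$ conjugates $f$ to $f_{\lambda'}$ on the Julia sets. This proves Theorem \ref{main3}.

\smallskip\noindent\tb{Step 3. A global conjugacy.}
By Step 2 and Lemma \ref{lem:extension}, the maps induced by $\eta$ on prime ends also conjugate the dynamics. We show that they are all M\"obius. On $B$ the induced map commutes with $z^n$, and on a Siegel disk it conjugates two irrational rotations. In both cases it is a rotation.

Let $W$ be a periodic parabolic domain containing a free critical point. It contains only one, as it is not invariant under a rotation. Since $f$ is injective on the set of periodic domains, the relations $f\circ r=-f$ and $f(-z)=(-1)^nf(z)$ show that the only other such domain can be $-W$. Let $q\ge1$ be minimal with $f^q(W)=\pm W$. Then $\pm f^q:W\to W$ has degree two and $W$ is a parabolic basin for it. So it is conformally conjugate to $(3z^2+1)/(z^2+3)$ on $\D$. The same is true on $\eta(W)$, with the same sign and the same $q$. The only orientation-preserving circle homeomorphism commuting with this Blaschke product is the identity.

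Every Fatou domain is carried onto one of the domains just considered by a composition of elements of $G$ and univalent restrictions of $f$. The map $\eta$ intertwines these with the corresponding maps for $f_{\lambda'}$. So all the boundary maps are M\"obius. Hence $\hat\eta$ is conformal on the Fatou set, and it conjugates $f$ to $f_{\lambda'}$ on $\EC$.

\smallskip\noindent\tb{Step 4. The parameters.}
The Beltrami coefficient $\mu$ of $\hat\eta$ is supported on $J$ and is invariant under $f$ and $r$. For $|t|<1/\|\mu\|_\infty$, let $h_t$ solve the Beltrami equation for $t\mu$, with $h_t(0)=0$ and $h_t(z)=z+O(1)$ at $\infty$. It commutes with $r$.

The rational map $f_t=h_t\circ f\circ h_t^{-1}$ has poles of order $n$ at $0$ and $\infty$, and no others. It satisfies $f_t\circ r=-f_t$ and has leading coefficient $1$. Hence $f_t=f_{\lambda(t)}$, where $\lambda(t)=h_t(v)^2/4$ is holomorphic in $t$.

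We have $\lambda(0)=\lambda$. Also $h_1=b\hat\eta$ for a constant $b$ with $b^{n-1}=1$, so $\lambda(1)=b^{2n}\lambda'$. Thus $\lambda(1)^{n-1}=\tilde\lambda^{n-1}$.

If $\lambda(t)$ is constant, we are done. Otherwise its image is a connected open set of parameters on which the free critical orbits are uniformly bounded. All these parameters are stable, so $\lambda$ and $\lambda(1)$ lie in one component of the stable set. The stable set is invariant under the rotations $\zeta$, and Theorem \ref{main2} follows.
\end{proof}

\end{document}
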